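\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmMain}{Theorem~\ref{main}}
\newtheorem*{corProp}{Corollary~\ref{properties}}
\newtheorem*{thmMany}{Theorem~\ref{many}}
\newtheorem*{thmAnn}{Theorem~\ref{annular}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cl}{cl}

\title{Twin Bands and Non-Detection Results for Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
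We introduce a generalization of the flype which preserves Khovanov homology but can change the knot type. We use it to exhibit a positive braid knot that shares its integral Khovanov homology with infinitely many hyperbolic knots. These knots have unbounded genus and generate an infinite rank subgroup of the concordance group. We also find arbitrarily large sets of positive braid knots with the same Khovanov homology and distinct Alexander polynomials, and infinitely many conjugacy classes of pseudo-Anosov $7$-braids with the same annular Khovanov homology.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology assigns a bigraded abelian group $\Kh(L;\Z)$ to each oriented link $L\subset S^3$~\cite{Khovanov}. The botany question asks for all links with a given Khovanov homology. Most of the links for which it has been answered are, up to mirroring, closures of positive braids. Khovanov homology detects the unknot~\cite{KM}, the Hopf link~\cite{BSX}, the trefoil~\cite{BS}, $T(2,4)$~\cite{XZ}, $T(2,5)$~\cite{BHS} and $T(2,6)$~\cite{Martin}, as well as $T(2,8)$ and $T(2,10)$ by work of Binns--Dey~\cite{BD}.

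One might hope that every positive braid knot is determined by its Khovanov homology, at least up to finite ambiguity. Within the class of positive braid knots this is true, since their genus can be read from Khovanov homology and there are finitely many of each genus. Our main result is that it fails among all knots.

\begin{thmMain}
There are hyperbolic knots $K_1,K_2,\dots$ with the following properties.
\begin{enumerate}
\item $\Kh(K_n;\Z)\cong\Kh(K_1;\Z)$ as bigraded groups for every $n$.
\item $K_1$ is the closure of a positive $7$-braid with $66$ crossings.
\item The Alexander polynomials of the $K_n$ are pairwise distinct, and $g(K_n)\geq n+5$ for $n\geq 26$.
\item The $K_n$ generate an infinite rank subgroup of the topological concordance group.
\end{enumerate}
\end{thmMain}

Here $g$ denotes the Seifert genus. The knots are explicit. Each is obtained from the torus knot $T(7,9)$ by adding one full twist to four strands.

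Infinite families of knots with the same Khovanov homology were first found by Watson~\cite{Watson}, among knots introduced by Kanenobu~\cite{Kanenobu}. See also Greene--Watson~\cite{GW}, Hedden--Watson~\cite{HW}, and the recent application by Hsueh--Kegel--Suchodoll--Thiele~\cite{HKST}. All of the earlier families that we know of come from twisting bands in a ribbon concordance. The members of such a family are concordant to one another. That construction also cannot reach positive braid knots, which are minimal under ribbon concordance~\cite{Baker}. To our knowledge Theorem~\ref{main} gives the first infinite family of pairwise non-concordant knots with the same Khovanov homology. It has the following consequence.

\begin{corProp}
Khovanov homology does not determine whether a knot is braid positive, positive, or strongly quasipositive. Moreover, no function of $\Kh(K;\Z)$ bounds the genus of $K$, or the degree of its Alexander polynomial, from above.
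\end{corProp}

This should be compared with the fact that Khovanov homology detects fiberedness \emph{among} positive links~\cite{KMMS}. The corollary also limits the strategy of~\cite{BD,BHS,Martin}, in which one passes from Khovanov homology to knot Floer homology and then pins down the Alexander grading. Even for a knot with the Khovanov homology of a positive braid knot, the Alexander grading need not be bounded.

By increasing the number of full twists in the torus knot we can make many members of the family braid positive at once.

\begin{thmMany}
For every $N$ there are $N$ hyperbolic knots, each the closure of a positive $7$-braid, with isomorphic Khovanov homology and pairwise distinct Alexander polynomials.
\end{thmMany}

In particular no two of these knots are mutants. Since our construction takes place in a solid torus, it also applies to annular Khovanov homology, $\AKh$, and to satellites.

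\begin{thmAnn}
There are pairwise non-conjugate pseudo-Anosov $7$-braids $\beta_1,\beta_2,\dots$ whose closures have isomorphic triply graded annular Khovanov homology over $\Z$. For every knot $J$, the satellites of $J$ with patterns $\widehat\beta_1,\widehat\beta_2,\dots$ are pairwise distinct and have isomorphic Khovanov homology over $\Z$.
\end{thmAnn}

All of these results come from one move. Call two bands on a link \emph{twins} if, roughly, surgery on either band makes the other trivial. We show in Theorem~\ref{twin} that a crossing can be transferred from a band to its twin without changing Khovanov homology. The bands on the two sides of a flype are twins, and in that case the link is unchanged. The point is that there are other examples.

Three earlier ideas enter here. Twisting two regions in opposite directions goes back to Kanenobu and Watson. The proof of Lemma~\ref{quasi} is the neck-cutting argument that Levine--Zemke used for ribbon concordances~\cite{LZ}. Finally, twin bands are modeled on dualizable patterns~\cite{GM,MP}, where either of two $2$-handles cancels the same $1$-handle. We do not settle the botany question for torus knots themselves.

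The paper is organized as follows. Section~\ref{review} collects the properties of the Khovanov complex that we need. In Section~\ref{twinsection} we define twin bands and prove invariance. We construct our braids in Section~\ref{braids} and compute how their Alexander polynomials vary in Section~\ref{alex}. The results above are proved in Section~\ref{results}.

\section{A Brief Review of Khovanov Homology}\label{review}

In this section we fix notation. Coefficients are in $\Z$ throughout.

For a link diagram $D$, let $C(D)$ be the complex obtained from the cube of resolutions of $D$ and the Frobenius algebra $\mathcal A=\Z[X]/(X^2)$, with no overall grading shift. It does not depend on an orientation. If $D$ is oriented, then $\Kh(D)$ is the homology of $C(D)$ after a shift determined by the numbers of positive and negative crossings~\cite{Khovanov}.

A \emph{site} of $D$ is a disk $a$ in the plane that meets $D$ in two disjoint arcs. We think of it as the band joining these arcs. Let $D_a$ be the result of surgery on the band, so that the four endpoints are joined in the other crossingless way. We use the following standard facts, for which see~\cite{Khovanov,BN}, and~\cite[Section 2]{BLS} for the basepoint maps.

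\begin{enumerate}
\item[(K1)] A site $a$ determines saddle chain maps $S_a:C(D)\to C(D_a)$ and $S_a^*:C(D_a)\to C(D)$ of bidegree $(0,-1)$. Saddle maps at disjoint sites commute. If a crossing with $0$-resolution $D$ and $1$-resolution $D_a$ is inserted at $a$, then the complex of the new diagram is $\Cone(S_a)$.
\item[(K2)] A point $p\in D$ determines a chain map $X_p$, given by multiplication by $X$ on the circle through $p$. If $p$ and $p'$ lie on the same link component then $X_p\simeq\pm X_{p'}$.
\item[(K3)] $S_aS_a^*=X_p+X_{p'}$, where $p$ and $p'$ lie on the two arcs of $D_a$ in $a$.
\item[(K4)] A Reidemeister move induces a homotopy equivalence of complexes, up to a grading shift. It commutes with $X_p$ if $p$ is outside the region of the move.
\item[(K5)] If $O$ is a small circle disjoint from $D$, then $C(D\sqcup O)=C(D)\otimes\mathcal A$.
\end{enumerate}

In the setting of (K5) we define chain maps $\iota:C(D)\to C(D\sqcup O)$ and $\varepsilon:C(D\sqcup O)\to C(D)$ by
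\[\iota(y)=y\otimes 1,\qquad \varepsilon(y\otimes 1)=0,\qquad\varepsilon(y\otimes X)=y.\]
In a mapping cone we always keep the gradings of the source, and shift the target so that the differential has bidegree $(1,0)$.

If $D$ lies in an annulus then $C(D)$ carries a filtration, and $\AKh(D)$ is defined from the associated graded complex~\cite{APS}. All of the maps and homotopies above are induced by dotted cobordisms in the thickened annulus, so they are filtered. Hence (K1)--(K5) also hold for the associated graded complex, with every map preserving the annular grading.

\section{Twin Bands}\label{twinsection}

In this section we prove the invariance result on which the paper rests. Everything here applies both to links in $S^3$ and to links in the thickened annulus. In the latter case all isotopies must take place in the thickened annulus.

\begin{definition}\label{twindef}
Disjoint sites $a,b$ of a diagram $D$ are \emph{twins} if the diagram $D_{ab}$, obtained by surgery on both, has a component $U$ such that:
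\begin{enumerate}
\item $U$ contains exactly one of the two arcs in $a$, and exactly one of the two arcs in $b$;
\item $U$ bounds a disk disjoint from $L'=D_{ab}-U$;
\item $D_a$ and $D_b$ are each isotopic to $L'$ as unoriented links.
\end{enumerate}
\end{definition}

\begin{theorem}\label{twin}
Let $a,b$ be twin sites of an oriented diagram $D$, and suppose that in each site the two arcs point in the same direction. Let $D^a$ and $D^b$ be obtained from $D$ by inserting a positive crossing at $a$ and at $b$ respectively. Then
\[\Kh(D^a;\Z)\cong\Kh(D^b;\Z)\]
as bigraded groups. If $a,b$ are twins in the thickened annulus, then also $\AKh(D^a;\Z)\cong\AKh(D^b;\Z)$ as triply graded groups.
\end{theorem}

To prove this we show that both complexes are quasi-isomorphic to the cone of a single map. Let $D'$ be a diagram of $L'$. By condition (2) there is a sequence of Reidemeister moves from $D_{ab}$ to $D'\sqcup O$ which carries $U$ to $O$. Fix one, and let
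\[R:C(D_{ab})\to C(D')\otimes\mathcal A\]
be the induced homotopy equivalence. We shift the gradings of $C(D')$ so that $R$ has degree zero. Define
\[Z_a=\varepsilon RS_b:C(D_a)\to C(D'),\qquad Z_b=\varepsilon RS_a:C(D_b)\to C(D').\]

\begin{lemma}\label{quasi}
$Z_a$ and $Z_b$ are quasi-isomorphisms of the same degree.
\end{lemma}

\begin{proof}
The degrees agree because both maps are a saddle map followed by $\varepsilon R$. By symmetry it is enough to consider $Z_a$.

Let $p,p'$ lie on the two arcs of $D_{ab}$ in $b$. By condition (1) we may assume that $p\in U$ and $p'\notin U$. Let $R^{-1}$ be a homotopy inverse of $R$. By (K2), (K3) and (K4) there are points $o\in O$ and $r\in D'$ such that
\[Z_a\,S_b^*R^{-1}\iota=\varepsilon R(X_p+X_{p'})R^{-1}\iota\simeq\varepsilon(\pm X_o\pm X_r)\iota.\]
Now $\varepsilon X_o\iota$ is the identity and $\varepsilon X_r\iota=0$. Thus $Z_a$ is surjective on homology.

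By condition (3), $H_*(C(D_a))$ and $H_*(C(D'))$ are isomorphic as ungraded groups. A surjection between isomorphic finitely generated abelian groups is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twin}]
The $0$-resolution of a positive crossing is its oriented resolution. Hence $C(D^a)=\Cone(S_a)$ and $C(D^b)=\Cone(S_b)$, where both saddle maps have source $C(D)$. By Lemma~\ref{quasi} and the five lemma there are grading preserving quasi-isomorphisms
\[\Cone(S_a)\to\Cone(Z_aS_a),\qquad\Cone(S_b)\to\Cone(Z_bS_b).\]
The saddle maps commute, so
\[Z_aS_a=\varepsilon RS_bS_a=\varepsilon RS_aS_b=Z_bS_b.\]
Since $Z_a$ and $Z_b$ have the same degree, the cones of these two composites are the same graded complex. Finally, $D^a$ and $D^b$ have equally many crossings of each sign, so their overall grading shifts agree. The annular case is identical.
\end{proof}

\section{A Family of $7$-Braids}\label{braids}

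In this section we construct braids with twin bands. Let $\sigma_1,\dots,\sigma_6$ be the Artin generators of $B_7$, and set
\[\delta=\sigma_1\sigma_2\cdots\sigma_6,\qquad\gamma=\sigma_2\sigma_1\sigma_4\sigma_5,\qquad\tau=\gamma(\sigma_2\sigma_3\sigma_4)^4\gamma^{-1}.\]
Recall that $\delta^7$ is the central full twist, and that $\delta\sigma_i=\sigma_{i+1}\delta$ for $i\leq5$. The braid relations give
\begin{equation}\label{conj}
\gamma\sigma_2\gamma^{-1}=\sigma_1,\qquad\gamma\sigma_4\gamma^{-1}=\sigma_5.
\end{equation}
The pure braid $\tau$ is a full twist on strands $1,2,5,6$. It is supported on a dumbbell shaped disk, with the punctures $1,2$ at one end and $5,6$ at the other, whose bar passes between the punctures $3$ and $4$.

For the rest of the paper $k\geq1$ is an integer, $q=7k+2$, and
\[\beta_n=\sigma_3^{\,n}\,\tau\,\sigma_3^{-n}\,\delta^q\qquad(n\in\Z).\]
This braid has exponent sum $6q+12$. It induces the same permutation as $\delta^2$, a $7$-cycle, so its closure is a knot, which we call $K_n$. We suppress $k$ from the notation.

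\begin{proposition}\label{sameKh}
For fixed $k$, the groups $\Kh(K_n;\Z)$ and $\AKh(\widehat\beta_n;\Z)$ are independent of $n$. So is the Khovanov homology of the satellite with pattern $\widehat\beta_n$ and any fixed companion.
\end{proposition}

We read tangles from left to right. In the remainder of this section $=$ denotes isotopy of unoriented, unframed tangles, and $\cl$ denotes closure in the thickened annulus. Let $C_i$ be the crossingless tangle with seven endpoints on the left and five on the right in which the left endpoints $i$ and $i+1$ are joined. Let $C_i^*$ be its reflection, and let $E=C_3C_3^*$.

\begin{lemma}\label{slide}
There are $5$-braids $\alpha,\alpha'$ such that
\[\delta^qC_3=C_5\alpha,\qquad C_3^*\delta^q=\alpha'C_1^*,\qquad\tau C_5=C_5\sigma_1^2,\qquad C_1^*\tau=\sigma_3^2C_1^*.\]
\end{lemma}

\begin{proof}
Suppose two strands of a braid are the edges of a ribbon which misses the other strands and which ends in straight segments between adjacent punctures. A turnback at either end can then be pulled along the ribbon to the other end. This deletes the two strands from the braid.

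The braid $\delta^q=\delta^2\delta^{7k}$ has a ribbon from positions $5,6$ on the left to $3,4$ on the right, and another from $3,4$ on the left to $1,2$ on the right. This gives the first two identities.

The braid $\gamma$ has a ribbon from $5,6$ on the left to $4,5$ on the right, and deleting it leaves $\sigma_2\sigma_1$. Strands $4,5$ of the full twist $(\sigma_2\sigma_3\sigma_4)^4$ bound a ribbon, and deleting it leaves $\sigma_2^2$. Thus strands $5,6$ of $\tau$ bound a ribbon, and deleting it leaves
\[(\sigma_2\sigma_1)\sigma_2^2(\sigma_2\sigma_1)^{-1}=\sigma_1^2.\]
Likewise $\gamma$ has a ribbon from $1,2$ on the left to $2,3$ on the right, and deleting it leaves $\sigma_2\sigma_3$. Thus strands $1,2$ of $\tau$ bound a ribbon, and deleting it leaves $(\sigma_2\sigma_3)\sigma_2^2(\sigma_2\sigma_3)^{-1}=\sigma_3^2$.
\end{proof}

\begin{lemma}\label{aretwins}
Let $D=\cl(\sigma_3^n\tau\sigma_3^m\delta^q)$, where $n,m\in\Z$. Let $a$ be the site between strands $3$ and $4$ just before $\sigma_3^n$, and let $b$ be the site between these strands just after $\sigma_3^m$. Then $a$ and $b$ are twins in the thickened annulus.
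\end{lemma}

\begin{proof}
Since $E\sigma_3=\sigma_3E=E$, we have
\[D_a=\cl(E\tau\sigma_3^m\delta^q),\qquad D_b=\cl(\sigma_3^n\tau E\delta^q),\qquad D_{ab}=\cl(E\tau E\delta^q).\]
As $\tau$ is pure, its third and fourth strands close up to a component $U$ of $D_{ab}$. This component satisfies condition (1) of Definition~\ref{twindef}.

Let $Y$ be either $E$ or a power of $\sigma_3$. Since $Y$ involves only strands $3$ and $4$, it can be moved past turnbacks and crossings on the other strands. Lemma~\ref{slide} therefore gives
\begin{align}
\cl(E\tau Y\delta^q)&=\cl(C_3^*\,\tau\,Y\,C_5\,\alpha)=\cl\big((C_3^*Y)\,C_5\,\sigma_1^2\,\alpha\big),\label{first}\\
\cl(Y\tau E\delta^q)&=\cl(\alpha'\,C_1^*\,Y\,\tau\,C_3)=\cl\big(\alpha'\,\sigma_3^2\,C_1^*\,(YC_3)\big).\label{second}
\end{align}
In~\eqref{first}, $C_3^*Y=C_3^*$ if $Y$ is a power of $\sigma_3$. If $Y=E$ then $C_3^*Y$ is the union of $C_3^*$ and a small split circle, which is $U$. Hence $U$ bounds a disk disjoint from $L'=D_{ab}-U$, and $D_a$ is isotopic to $L'$. In~\eqref{second} the split circle that appears for $Y=E$ is again $U$, so $D_b$ is also isotopic to $L'$.
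\end{proof}

\begin{proof}[Proof of Proposition~\ref{sameKh}]
Take $m=-n-1$ in Lemma~\ref{aretwins}. Then $D^a$ is the closure of $\beta_{n+1}$ and $D^b$ is the closure of $\beta_n$, so the first claim follows from Theorem~\ref{twin}.

A diagram of the satellite is obtained by inserting the braid into the blackboard $7$-cable of a writhe zero diagram of the companion. The isotopies in Lemma~\ref{aretwins} take place in the solid torus, so $a$ and $b$ remain twins in this diagram, and Theorem~\ref{twin} applies again.
\end{proof}

\section{The Alexander Polynomial of $K_n$}\label{alex}

So far nothing rules out that the $K_n$ are all the same knot. In this section we distinguish them. Let $\Delta_n$ be the Alexander polynomial of $K_n$, normalized so that $\Delta_n(t)=\Delta_n(t^{-1})$ and $\Delta_n(1)=1$. Write $\Phi=1+t+\dots+t^6$.

\begin{proposition}\label{formula}
There is a Laurent polynomial $A(t)$, independent of $n$, such that
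\[\Delta_n(t)=A(t)+B(t)\big((-t)^n+(-t)^{1-n}\big),\]
where
\[B(t)=\frac{t^{-q}(1-t)^2(t^q+t)(t^q-t^2)}{\Phi}.\]
\end{proposition}

Since $q-2=7k>0$, $B$ is a non-zero Laurent polynomial. Its highest power of $t$ is $t^{q-4}$, and $B(t^{-1})=-tB(t)$. For example, if $k=1$ then $B=t^{-6}(t-1)^3(t^8+1)$.

We use the reduced Burau representation in the following form. Let $V$ be the $\Q(t)$-vector space spanned by $e_1,\dots,e_7$, with indices taken modulo $7$, subject to the single relation $e_1+\dots+e_7=0$. Define linear functionals $\phi_i$ by
\[\phi_i(e_{i-1})=t,\qquad\phi_i(e_i)=-1-t,\qquad\phi_i(e_{i+1})=1,\]
and $\phi_i(e_j)=0$ otherwise. The generators act on the left by
\[\sigma_iv=v+\phi_i(v)e_i,\qquad\sigma_i^{-1}v=v+t^{-1}\phi_i(v)e_i,\]
and it follows that $\delta e_i=te_{i+1}$ for all $i$. We denote a braid and its action by the same symbol. If a $7$-braid $\beta$ of exponent sum $e$ closes to a knot, then the normalized Alexander polynomial of that knot is $t^{3-e/2}\det(1-\beta)/\Phi$; see~\cite[Theorem 3.11]{Birman}, and~\cite{Squier} for the symmetry which fixes the power of $t$. In particular
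\begin{equation}\label{burau}
\Delta_n=t^{-3q-3}\det(1-\beta_n)/\Phi.
\end{equation}

We first write $\tau$ as a rank one perturbation of a braid that commutes with $\sigma_3$. Let $P_iv=-\phi_i(v)e_i/(1+t)$. This is an idempotent, and $\sigma_i^n=1+((-t)^n-1)P_i$. The product of any two distinct members of $\{P_1,P_3,P_5\}$ is zero. Set
\[\Pi=1-P_1-P_5,\qquad Q=\Pi-P_3,\]
and
\[w=\gamma e_3=e_2+e_3+te_4,\qquad\psi=\phi_3\gamma^{-1}=\phi_2+\phi_3+t^{-1}\phi_4.\]
Directly from the definitions,
\begin{equation}\label{w}
\phi_1(w)=1,\qquad\phi_3(w)=t-1,\qquad\phi_5(w)=t^2,\qquad\psi(w)=-1-t,
\end{equation}
and $\psi$ and $\psi Q$ take the following values.
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
&e_1&e_2&e_3&e_4&e_5&e_6&e_7\\\hline
\psi&t&-1&1-t&-t^{-1}&t^{-1}&0&0\\
t(1+t)\psi Q&0&-t(1-t+t^2)&0&-(1-t+t^2)&0&1&t^3
\end{array}
\end{equation}

\begin{lemma}\label{rankone}
Let $c=(1-t^2)(1+t)$. As an operator on $V$,
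\[\tau=\big(1+c\,(\Pi w)(\psi\Pi)\big)\,\sigma_1^4\sigma_5^4.\]
\end{lemma}

\begin{proof}
The full twist $(\sigma_2\sigma_3\sigma_4)^4$ acts by $t^4$ on the span of $e_2,e_3,e_4$, which is the reduced Burau representation of $B_4$. It acts trivially on the common kernel of $\phi_2,\phi_3,\phi_4$. These subspaces are complementary, since $\det(\phi_i(e_j))_{2\leq i,j\leq4}=-(1+t+t^2+t^3)$. Conjugating by $\gamma$ and using~\eqref{conj}, we see that $\tau$ acts by $t^4$ on the span of $e_1,\Pi w,e_5$, and trivially on the common kernel of $\phi_1,\psi,\phi_5$.

The right hand side of the claimed formula also acts trivially on this kernel, and by $t^4$ on $e_1$ and $e_5$. By~\eqref{w} and~\eqref{table},
\[\psi\Pi w=-(1+t)+\frac{2t}{1+t}=-\frac{1+t^2}{1+t}.\]
Hence it multiplies $\Pi w$ by $1-(1-t^2)(1+t^2)=t^4$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $x=t^q$ and $M=\sigma_1^4\sigma_5^4\delta^q$. Then $1-M$ is invertible, and
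\[\det(1-M)\cdot\psi Q(1-M)^{-1}e_3=-\frac{t^3x^2(x+t)(x-t^2)}{1+t}.\]
\end{lemma}

\begin{proof}
Let $\theta=1-t+t^2-t^3$, so that $\sigma_i^4v=v+\theta\phi_i(v)e_i$. Since $\delta^qe_i=xe_{i+2}$, we have
\begin{align*}
Me_1&=xe_3,&Me_3&=xt^4e_5,&Me_5&=x(e_7+t\theta e_1),\\
Me_7&=x(e_2+\theta e_1),&Me_2&=x(e_4+t\theta e_5),&Me_4&=x(e_6+\theta e_5),\\
Me_6&=xt^4e_1.
\end{align*}
These formulas define an operator $\widetilde M$ on $\Q(t)^7$ which lifts $M$ and multiplies $e_1+\dots+e_7$ by $x$. Thus $\det(1-M)=F/(1-x)$, where $F=\det(1-\widetilde M)$.

View $\widetilde M$ as a weighted directed graph on $\{1,\dots,7\}$. Its simple cycles are
\[(5\,7\,2),\quad(5\,7\,2\,4),\quad(5\,1\,3),\quad(5\,7\,1\,3),\quad(5\,7\,2\,4\,6\,1\,3).\]
They all contain the vertex $5$, so $F$ is one minus the sum of their weights:
\[F=1-\theta(1+t^4)(tx^3+x^4)-t^8x^7\neq0.\]
Let $z=\sum z_ie_i$ solve $(1-\widetilde M)z=e_3$. Comparing coefficients gives
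\[z_7=xz_5,\qquad z_2=x^2z_5,\qquad z_4=x^3z_5,\qquad z_6=x^4z_5,\]
together with
\[z_1=x(t\theta z_5+\theta z_7+t^4z_6),\qquad z_3=1+xz_1,\qquad z_5=x(t^4z_3+t\theta z_2+\theta z_4).\]
Substituting into the last equation yields $z_5=xt^4/F$. By~\eqref{table},
\begin{align*}
t(1+t)\,\psi Qz&=xz_5\big(t^3-t(1-t+t^2)x-(1-t+t^2)x^2+x^3\big)\\
&=xz_5(x-1)(x+t)(x-t^2).
\end{align*}
Multiplying by $F/(1-x)$ and dividing by $t(1+t)$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formula}]
Let $u=(-t)^n$. Then $\sigma_3^n\Pi=Q+uP_3$ and $\Pi\sigma_3^{-n}=Q+u^{-1}P_3$. Since $\sigma_3$ commutes with $\sigma_1$ and $\sigma_5$, Lemma~\ref{rankone} gives
\[\beta_n=\big(1+c\,(Qw+uP_3w)(\psi Q+u^{-1}\psi P_3)\big)M.\]
By the formula for the determinant of a rank one perturbation,
\[\det(1-\beta_n)=\det(1-M)\Big(1-c\,(\psi Q+u^{-1}\psi P_3)\,M(1-M)^{-1}(Qw+uP_3w)\Big).\]
This is a linear combination of $1,u,u^{-1}$ whose coefficients do not depend on $n$.

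We compute the coefficient of $u$. By~\eqref{w}, $P_3w=\frac{1-t}{1+t}e_3$. Also $M(1-M)^{-1}=(1-M)^{-1}-1$ and $Qe_3=0$. By Lemma~\ref{resolvent} the coefficient is therefore
\[-(1-t^2)(1-t)\det(1-M)\cdot\psi Q(1-M)^{-1}e_3=(1-t)^2t^3x^2(x+t)(x-t^2).\]
It follows from~\eqref{burau} that $\Delta_n=A+B(-t)^n+B'(-t)^{-n}$ for all $n$, where $B$ is as in the statement and $A,B'\in\Q(t)$.

The sequences $1$, $(-t)^n$ and $(-t)^{-n}$ are linearly independent over $\Q(t)$. The symmetry of every $\Delta_n$ therefore forces $A(t)=A(t^{-1})$ and $B'(t)=B(t^{-1})=-tB(t)$. Finally, $A$ is a Laurent polynomial because $\Delta_n$ and $B$ are.
\end{proof}

\section{Non-Detection Results}\label{results}

In this section we prove the results stated in the introduction.

\begin{theorem}\label{main}
There are hyperbolic knots $K_1,K_2,\dots$ with the following properties.
\begin{enumerate}
\item $\Kh(K_n;\Z)\cong\Kh(K_1;\Z)$ as bigraded groups for every $n$.
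\item $K_1$ is the closure of a positive $7$-braid with $66$ crossings.
\item The Alexander polynomials of the $K_n$ are pairwise distinct, and $g(K_n)\geq n+5$ for $n\geq 26$.
\item The $K_n$ generate an infinite rank subgroup of the topological concordance group.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{properties}
Khovanov homology does not determine whether a knot is braid positive, positive, or strongly quasipositive. Moreover, no function of $\Kh(K;\Z)$ bounds the genus of $K$, or the degree of its Alexander polynomial, from above.
\end{corollary}

\begin{theorem}\label{many}
For every $N$ there are $N$ hyperbolic knots, each the closure of a positive $7$-braid, with isomorphic Khovanov homology and pairwise distinct Alexander polynomials.
\end{theorem}

\begin{theorem}\label{annular}
There are pairwise non-conjugate pseudo-Anosov $7$-braids $\beta_1,\beta_2,\dots$ whose closures have isomorphic triply graded annular Khovanov homology over $\Z$. For every knot $J$, the satellites of $J$ with patterns $\widehat\beta_1,\widehat\beta_2,\dots$ are pairwise distinct and have isomorphic Khovanov homology over $\Z$.
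\end{theorem}

We first establish four lemmas about the knots $K_n$ of Section~\ref{braids}. They hold for every $k\geq1$.

\begin{lemma}\label{positive}
If $1\leq n\leq2k$ then $\beta_n$ is a positive braid. In particular $g(K_n)=3q+3$ for these $n$.
\end{lemma}

\begin{proof}
Let $H$ be the positive half twist in $B_7$. A product of $n$ positive permutation braids is a left divisor of $H^n$~\cite{EM}. The word $\sigma_3\gamma$ uses each generator at most once, so it is a positive permutation braid. Hence $\sigma_3^n\gamma=\sigma_3^{n-1}(\sigma_3\gamma)$ is a left divisor of $H^{2k}=\delta^{7k}$. Each of the four factors in
\[\beta_n=(\sigma_3^n\gamma)\cdot(\sigma_2\sigma_3\sigma_4)^4\cdot\big((\sigma_3^n\gamma)^{-1}\delta^{7k}\big)\cdot\delta^2\]
is therefore positive. The resulting word has $6q+12$ letters, and Seifert's algorithm gives a minimal genus surface for a positive braid.
\end{proof}

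\begin{lemma}\label{distinct}
The polynomials $\Delta_n$ with $n\geq1$ are pairwise distinct. If $n>2q+7$ then the highest power of $t$ in $\Delta_n$ is $t^{n+q-4}$, so $g(K_n)\geq n+q-4$.
\end{lemma}

\begin{proof}
The polynomials $(-t)^n+(-t)^{1-n}$ with $n\geq1$ are pairwise distinct and $B\neq0$, so the first claim follows from Proposition~\ref{formula}. For $n\geq2$ the highest power of $t$ in $\Delta_n-\Delta_1$ is $t^{n+q-4}$. The highest power in $\Delta_1$ is at most $t^{3q+3}$ by Lemma~\ref{positive}.
\end{proof}

For the next lemma we use the fractional Dehn twist coefficient $\omega(\beta)$ of a braid. It satisfies $\omega(\beta^j)=j\omega(\beta)$ and $\omega(\beta\delta^7)=\omega(\beta)+1$, and it is non-negative on quasipositive braids~\cite{Malyutin,IK}. A theorem of Ito--Kawamuro~\cite[Theorem 8.4]{IK} says that if $|\omega(\beta)|>1$, then the closure of $\beta$ is hyperbolic exactly when $\beta$ is pseudo-Anosov.

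\begin{lemma}\label{hyperbolic}
Every $\beta_n$ is pseudo-Anosov, and every $K_n$ is hyperbolic.
\end{lemma}

\begin{proof}
The braid $\beta_n$ permutes the punctures transitively. If it were reducible, the outermost reducing curves would divide the seven punctures into blocks of equal size strictly between $1$ and $7$. This is impossible.

Let $\tau_n=\sigma_3^n\tau\sigma_3^{-n}$. Then
\begin{equation}\label{seventh}
\beta_n^7=\Big(\prod_{j=0}^6\delta^{qj}\tau_n\delta^{-qj}\Big)\delta^{7q}.
\end{equation}
Two strands of the pure braid $\tau_n$ have linking number one if both lie in $\{1,2,5,6\}$, and zero otherwise. Among the six pairs in this set, two have difference $\pm1$ modulo $7$ and one has difference $\pm2$. So in the pure braid $\beta_n^7$, strands $1$ and $2$ have linking number $q+2$, while strands $1$ and $3$ have linking number $q+1$. A periodic pure braid is a power of the full twist, so $\beta_n$ is not periodic. It is therefore pseudo-Anosov.

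The product in parentheses in~\eqref{seventh} is quasipositive. Thus $\omega(\beta_n)\geq q/7>1$, and $K_n$ is hyperbolic.
\end{proof}

For the last lemma we use the Levine--Tristram signature function $\sigma_K$ on the unit circle, with the convention that positive knots have negative signature. We recall its properties from~\cite{Conway}. It vanishes near $1$. Away from the roots of $\Delta_K$ it is locally constant, and $(-1)^{\sigma_K/2}$ is the sign of $\Delta_K$. Changing a negative crossing to a positive one does not increase it. Its jump at any given point is a homomorphism from the topological concordance group to $\Z$.

\begin{lemma}\label{concordance}
Some infinite subfamily of $\{K_n\}_{n\geq1}$ is linearly independent in the topological concordance group.
\end{lemma}

\begin{proof}
A full twist on four strands is a product of six conjugates of squares of generators. Hence $K_1$ is obtained from $T(7,q)$ by changing six negative crossings to positive ones. The signature function of $T(7,q)$ equals $-2$ just beyond $e^{2\pi i/7q}$, the first root of its Alexander polynomial. So $\sigma_{K_1}$ is negative there, and $\Delta_1$ has a root $t_0=e^{is}$ with $0<s\leq2\pi/7q$.

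Every root of $B$ satisfies $t^{q-1}=-1$ or $t^{q-2}=1$. Since $2\pi/7q<\pi/(q-1)$, we have $B(t_0)\neq0$. Proposition~\ref{formula} with $n=1$ gives
\[|A(t_0)|=|B(t_0)|\,|1-t_0|<2|B(t_0)|.\]
Choose a closed arc $I$ of the unit circle around $t_0$ on which $|A|<2|B|$. On the unit circle $A$ is real and
\[\Delta_n=A+2\operatorname{Re}\big(B(t)(-t)^n\big).\]
So at points of $I$ where $B(t)(-t)^n$ is real, $\Delta_n$ has the same sign as $B(t)(-t)^n$. The argument of $B(t)(-t)^n$ changes by $n|I|+O(1)$ along $I$. The number of sign changes of $\Delta_n$ on $I$ therefore tends to infinity with $n$, and $\sigma_{K_n}$ jumps at each of them.

We can thus choose $n_1<n_2<\cdots$ so that $\sigma_{K_{n_j}}$ jumps at a point which is not a root of any $\Delta_{n_i}$ with $i<j$. Evaluating jumps at these points shows that the $K_{n_j}$ are linearly independent.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem~\ref{main}]
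Take $k=1$, so that $q=9$ and $6q+12=66$. The knots $K_n$ are hyperbolic by Lemma~\ref{hyperbolic}. Property (1) is Proposition~\ref{sameKh}. Properties (2), (3) and (4) are Lemmas~\ref{positive},~\ref{distinct} and~\ref{concordance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{properties}]
Again take $k=1$. The statement about upper bounds follows from Proposition~\ref{sameKh} and Lemma~\ref{distinct}.

Each $\beta_n$ is a quasipositive $7$-braid of exponent sum $66$, so $K_n$ has smooth slice genus $30$~\cite{Rudolph}. For $n\geq26$ we have $g(K_n)>30$. The Seifert genus and smooth slice genus of a strongly quasipositive knot agree, so these $K_n$ are not strongly quasipositive. Hence they are not positive~\cite{Rudolph2}, and not braid positive. The knot $K_1$ has the same Khovanov homology and has all three properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Choose $k$ with $2k\geq N$. The knots $K_1,\dots,K_N$ have the required properties by Proposition~\ref{sameKh} and Lemmas~\ref{positive},~\ref{distinct} and~\ref{hyperbolic}.
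\end{proof}

\begin{proof}[Proof of Theorem~\ref{annular}]
Fix any $k\geq1$. The braids $\beta_n$ with $n\geq1$ are pseudo-Anosov by Lemma~\ref{hyperbolic}. They are pairwise non-conjugate since their closures are distinct. The satellite of $J$ with pattern $\widehat\beta_n$ has Alexander polynomial $\Delta_n(t)\Delta_J(t^7)$, so these satellites are pairwise distinct by Lemma~\ref{distinct}. The isomorphisms are those of Proposition~\ref{sameKh}.
\end{proof}

\begin{remark}
Knot Floer homology distinguishes the knots $K_n$ with $n\geq 1$, since it determines the Alexander polynomial.
\end{remark}

\end{document}
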